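\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\tq}{\widetilde q}
\newcommand{\tr}{\widetilde r}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\schrd}{e^{i(t-s)\Delta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Time-space inhomogeneous Strichartz estimates]
{The exact spatial range of time-space inhomogeneous Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inhomogeneous Strichartz estimates for the Schr\"odinger equation in
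the spaces $L^r_xL^q_t$, where the time norm is taken first. In every dimension
we determine all pairs of spatial exponents, boundary cases included, for which
such an estimate holds with some time exponents. For $n\ge3$ the answer is the
trapezoid which Lee and Seo showed to be necessary.
\end{abstract}

\maketitle

\section{Introduction}

The solution of the Cauchy problem
\[
iu_t+\Delta u=F\quad\text{in }\RR^n\times\RR,\qquad u(\cdot,0)=f,
\]
is $u=e^{it\Delta}f-i\int_0^t\schrd F(s)\,ds$, where $e^{it\Delta}$ is the
Fourier multiplier with symbol $e^{-it|\xi|^2}$. Strichartz estimates bound
these two terms in mixed Lebesgue norms. In the usual norms $L^q_tL^r_x$, the
estimates for the first term with $f\in L^2$ are completely known \cite{KT}. The
second term obeys more estimates than those which follow from the first by
duality. We refer to Foschi \cite{F2} and Vilela \cite{Vi}, and to
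\cite{KS,BCL} for later developments.

\subsection{Time-space estimates}
The problem changes when the order of integration is reversed, because the norm
of $L^r_xL^q_t$ is not Galilean invariant. Homogeneous estimates in this norm are
closely tied to the Schr\"odinger maximal function; see \cite{KPV,LRV,DZ} and the
recent papers \cite{LMY,CT,Lin}. Foschi \cite{F1} proved local estimates for the
inhomogeneous term. Lee and Seo \cite{LS} considered the global inequality
\begin{equation}\label{main}
\bigg\|\int_0^t\schrd F(s)\,ds\bigg\|_{L^r_xL^q_t}
\le C\|F\|_{L^{\tr'}_xL^{\tq'}_t},
\end{equation}
and posed the problem of finding all $(\tr',r)$ for which it holds with some
$q,\tq$. The purpose of this paper is to solve that problem.

All exponents lie in $[1,\infty]$, and the estimates are understood for
$F\in L^1_tL^2_x$. By translation and reversal of time, \eqref{main} is
equivalent to
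\begin{equation}\label{ret}
\|TF\|_{L^r_xL^q_t}\le C\|F\|_{L^{\tr'}_xL^{\tq'}_t},
\qquad TF=\int_{-\infty}^t\schrd F(s)\,ds.
\end{equation}
By duality, the roles of $(q,r)$ and $(\tq,\tr)$ may be interchanged.

\subsubsection*{\textbf{Necessary conditions}}
Lee and Seo \cite[Sections 1 and 4]{LS} showed that \eqref{main} forces the
scaling relation
\begin{equation}\label{scale}
\frac1q+\frac1{\tq}=\frac n2\Big(1-\frac1r-\frac1{\tr}\Big)
\end{equation}
and the inequality
\begin{equation}\label{LSnec}
\frac1{\tq'}-\frac1q\ge\max\Big\{0,\ \ 2-(n+1)\Big(\frac1{\tr'}-\frac1r\Big),\ \
\frac{2n}r-n+1,\ \ \frac{2n}{\tr}-n+1\Big\}.
\end{equation}
Eliminating the time exponents, one finds
\begin{equation}\label{nec}
\frac{n-2}n\le\frac1r+\frac1{\tr}\le\frac n{n+2},\qquad
\frac3{\tr}-\frac1r\le1,\qquad \frac3r-\frac1{\tr}\le1 .
\end{equation}
As in \cite{LS}, we name the following points of the $(1/\tr',1/r)$-plane:
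\begin{align*}
B&=\Big(\frac{n+3}{2(n+2)},\frac{n-1}{2(n+2)}\Big),&
P&=\Big(\frac{n+2}{2(n+1)},\frac{n^2}{2(n+1)(n+2)}\Big),\\
Q&=\Big(\frac{n+2}{2(n+1)},\frac{n-2}{2(n+1)}\Big),&
R&=\Big(\frac{n+1}{2n},\frac{n-3}{2n}\Big),
\end{align*}
and we write $(a,b)'=(1-b,1-a)$. For $n\ge3$, \eqref{nec} describes the closed
trapezoid $BRR'B'$, and \eqref{main} fails at $R$ and $R'$. We denote by
$\mathcal N(n)$ the closed trapezoid without these two points (see
Figure~\ref{fig}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=15]
\coordinate (B) at (0.0833,0.25);  \coordinate (Bp) at (0.25,0.4167);
\coordinate (P) at (0.1,0.2667);   \coordinate (Pp) at (0.2333,0.4);
\coordinate (Q) at (0.1,0.2);      \coordinate (Qp) at (0.3,0.4);
\coordinate (R) at (0.125,0.125);  \coordinate (Rp) at (0.375,0.375);
\fill[black!25] (B)--(P)--(Q)--cycle;
\fill[black!25] (Bp)--(Pp)--(Qp)--cycle;
\draw (P)--(Pp) (R)--(Rp);
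\draw[very thick] (R)--(B)--(P)--(Q) (Rp)--(Bp)--(Pp)--(Qp);
\draw[fill=white] (R) circle (0.004);
\draw[fill=white] (Rp) circle (0.004);
\node[left] at (B) {$B$};        \node[above] at (Bp) {$B'$};
\node[above] at (P) {$P$};       \node[left] at (Pp) {$P'$};
\node[left] at (Q) {$Q$};        \node[above] at (Qp) {$Q'$};
\node[below left] at (R) {$R$};  \node[right] at (Rp) {$R'$};
\end{tikzpicture}
\caption{The set $\mathcal N(4)$, with $1/\tr'$ horizontal and $1/r$ vertical.
The shaded triangles and the thick segments are new.}\label{fig}
\end{figure}

\subsubsection*{\textbf{Sufficiency part}}
For $n\ge3$, the main theorem of \cite{LS} gives \eqref{main}, with some $q,\tq$,
in the open hexagon $PQRR'Q'P'$ and on the open segments $(P,P')$, $(R,R')$. To
our knowledge this range has not been enlarged since. It leaves out the closed
triangles $BPQ$, $B'P'Q'$ and the segments $[Q,R)$, $[Q',R')$. We prove the
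estimate at all of these points.

\begin{thm}\label{thm1}
Let $n\ge3$. There exist $q,\tq$ for which \eqref{main} holds if and only if
$(1/\tr',1/r)\in\mathcal N(n)$. In that case one may take $2\le q,\tq<\infty$.
\end{thm}

At the vertex $B$, for example, one may take $1/q=1/\tr-\eps$ and
$1/\tq=1/r+\eps$ with any sufficiently small $\eps>0$ (Remark~\ref{remB}). We do
not determine all admissible time exponents for a given pair $(\tr',r)$.

For $n=2$ the range recorded in \cite{LS} is the open pentagon with vertices
$P$, $Q$, $(1,0)$, $Q'$, $P'$, together with $(P,P')$. For $n=1$ it misses two
sides of the triangle given by \eqref{nec}. Our proof settles these dimensions as
well.

\begin{thm}\label{thm2}
Let $\mathcal N(1)$ be the closed triangle with vertices $(\frac23,0)$, $(1,0)$,
$(1,\frac13)$. Let $\mathcal N(2)$ be the closed pentagon with vertices
$(\frac58,\frac18)$, $(\frac23,0)$, $(1,0)$, $(1,\frac13)$, $(\frac78,\frac38)$,
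without the point $(1,0)$. Then the statement of Theorem~\ref{thm1} holds for
$n=1,2$.
\end{thm}

Let us describe the proof. At frequency one and for $t-s\sim\la$, the operator $T$
behaves like $EE^*$, where $E$ is the extension operator of the paraboloid. One
can estimate $E$ by the Tomas--Stein theorem for spheres, and $E^*$ by the fractal
$L^2$ estimate of Du and Zhang \cite{DZ}. Interpolation with the dispersive
estimate then leads exactly to the point $B$, but with a loss of $\la^\eps$.

Most of our work goes into the boundary, where no loss is allowed. We do not
remove the loss from the Du--Zhang estimate. We remove it from a bilinear version
of the composition $EE^*$ (Proposition~\ref{bil}). The reason this is possible is
that a wave emitted from a small region of space is smooth in the angular
variables, and such waves satisfy the one-dimensional maximal estimate. The
bilinear estimate also leaves some room in the time exponents, which we use to sum
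over $\la$.

Several ingredients are borrowed. The dyadic decomposition in $t-s$, the $L^2_t$
estimates and the use of Littlewood--Paley theory in time follow \cite{LS}. The
$L^2_xL^{2(n+1)/(n-1)}_t$ consequence of \cite{DZ} appears, in discrete form, in
Chen and Tang \cite{CT}. The use of sparse families of balls is due to Tao
\cite{T99}. The passage from bilinear to linear estimates goes back to Tao, Vargas
and Vega \cite{TVV}, and was used for related endpoint problems in
\cite{CKLS,LRV}. The final summation is modelled on \cite{KT,F2}.

Section~\ref{sec2} contains the frequency localized estimates. In
Section~\ref{sec3} we sum them and prove the sufficiency parts of both theorems.
Section~\ref{sec4} completes the proof of necessity.

\medskip

We write $\|\cdot\|_{r,q}$ for the norm of $L^r_xL^q_t$, $x=(x_1,x')$,
$\xi=(\xi_1,\xi')$ and $\jb x=1+|x|$. The closed ball with center $z$ and radius
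$L$ is $\BB(z,L)$, and $\chi_Y$ is the characteristic function of $Y$. Implicit
constants may depend on $n$, the exponents, $\eps$, $N$ and fixed cutoff
functions, but never on the scale parameters. Interpolation of mixed norms refers
to the Riesz--Thorin theorem of \cite{BP}.

\section{Preliminaries}\label{sec2}

Throughout this section $\la\ge1$ and $r_*=\frac{2(n+1)}{n-1}$. Set
\[
Ef(x,t)=\int e^{i(x\cdot\xi-t|\xi|^2)}f(\xi)\,d\xi,\qquad
E^*F(\xi)=\widehat F(\xi,-|\xi|^2),
\]
so that $E(bE^*F)=(Eb)*F=(2\pi)^n\int\schrd b(D)F(s)\,ds$. If $f$ is supported
where $\xi_1\sim|\xi|\sim1$, then
\begin{equation}\label{basic}
\sup_t\|Ef\|_{L^2_x}+\sup_{x_1}\|Ef\|_{L^2_{x',t}}+\|Ef\|_{r_*,2}
\lesssim\|f\|_2 .
\end{equation}
The first two bounds follow from Plancherel's theorem. The third follows from
Plancherel's theorem in $t$, Minkowski's inequality and the Tomas--Stein theorem
\cite{St} on the spheres $|\xi|\sim1$.

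Let $E_1$ be the operator $E$ in dimension one. For $h,\tilde h$ supported in
$\{\xi_1\sim1\}$ we have
\begin{equation}\label{oned}
\|E_1h\|_{4,\infty}\lesssim\|h\|_2,\qquad
\|E_1h\,E_1\tilde h\|_{2,2}\lesssim
\dist(\supp h,\supp\tilde h)^{-\frac12}\|h\|_2\|\tilde h\|_2 .
\end{equation}
The first is the maximal estimate of \cite{KPV}, and the second is again a
consequence of Plancherel's theorem.

We assume $n\ge2$ until the end of the proof of Proposition~\ref{weak}.

\subsection{Homogeneous estimates}
We use the following theorem of Du and Zhang \cite[Corollary 1.7]{DZ}. Let $X$ be
a union of lattice unit cubes in a ball of radius $\mu\ge1$ in $\RR^{n+1}$, and
suppose that every ball of radius $\ell\ge1$ contains at most $\gamma\ell^n$ of
these cubes. Then, for $g$ supported in the unit ball and every $\eps>0$,
\begin{equation}\label{DZ}
\int_X|Eg|^2\lesssim\gamma^{\frac2{n+1}}\mu^{\frac n{n+1}+\eps}\|g\|_2^2 .
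\end{equation}
The case $\kappa=1$ of the next lemma is essentially contained in \cite{CT}.
Similar rescalings for the maximal function appear in \cite{LMY,Lin}.

\begin{lem}\label{ball}
Let $\la^{-1/2}\le\kappa\lesssim1$, and let $f$ be supported in a ball of radius
$O(\kappa)$ with center $\xi_0$, $|\xi_0|\lesssim1$. For $2\le p\le r_*$ and
$\eps>0$,
\[
\|\chi_{\{|t|\lesssim\la\}}Ef\|_{2,p}
\lesssim(\la\kappa^2)^\eps\la^{\frac14+\frac1{2p}}\|f\|_2 .
\]
\end{lem}

\begin{proof}
The case $p=2$ is conservation of mass, so we may take $p=r_*$. By duality we must
show that
\[
\int_{|t|\lesssim\la}|Ef|^2w\lesssim(\la\kappa^2)^\eps\la^{\frac n{n+1}}\|f\|_2^2
\]
whenever $w\ge0$ and $\int w(x,t)^{(n+1)/2}dt\le1$ for all $x$. Enlarging $\kappa$
by a constant factor, we may assume that
$g(\eta)=\kappa^{n/2}f(\xi_0+\kappa\eta)$ is supported in $\BB(0,1/2)$. Put
\[
\mu=\la\kappa^2,\qquad (y,s)=(\kappa(x-2t\xi_0),\kappa^2t),\qquad
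W(y,s)=\kappa^{-\frac2{n+1}}w(x,t).
\]
When $(y,s)$ ranges over a ball of radius $\ell$, the point $x$ stays in a set of
measure $O(\ell^n\kappa^{-n-1})$. Hence
\begin{equation}\label{frost}
\int_{\BB(z,\ell)}W^{\frac{n+1}2}\lesssim\ell^n
\end{equation}
for all balls. Since $|Ef(x,t)|=\kappa^{n/2}|Eg(y,s)|$, the desired inequality
becomes
\begin{equation}\label{slab}
\int_{|s|\lesssim\mu}|Eg|^2W\lesssim\mu^{\frac n{n+1}+\eps}\|g\|_2^2 .
\end{equation}

We first prove this with the slab replaced by a ball of radius $O(\mu)$, for any
$g$ supported in the unit ball. For a lattice unit cube $c$ let $W_c=\int_cW$. By
\eqref{frost} and H\"older's inequality, $W_c\lesssim1$, and the cubes with
$W_c\sim\nu$ satisfy the hypothesis of \eqref{DZ} with
$\gamma\lesssim\nu^{-(n+1)/2}$. Also
$\sup_c|Eg|^2\lesssim\sum_{|\alpha|\le n+1}\int_c|\partial^\alpha Eg|^2$, and
$\partial^\alpha Eg=Eg_\alpha$ with $|g_\alpha|\le|g|$. So each dyadic $\nu$
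contributes $O(\mu^{n/(n+1)+\eps}\|g\|_2^2)$. There are $O(\log2\mu)$ values
$\nu\ge\mu^{-1}$, and the cubes with $W_c\le\mu^{-1}$ contribute $O(\|g\|_2^2)$ in
total by conservation of mass.

To pass to the slab, write $Eg(\cdot,s)=e^{is\Delta}\eta(D)g_0$, where
$g_0=Eg(\cdot,0)$ and $\eta\in C_c^\infty(\BB(0,1))$ equals $1$ on $\BB(0,1/2)$.
Tile $\RR^n$ by cubes $J$ of side $\mu$, and let $J^*$ be a large fixed dilate of
$J$. For $y\in J$ and $|s|\lesssim\mu$, nonstationary phase gives
\[
|Eg(y,s)|\le|e^{is\Delta}\eta(D)(\chi_{J^*}g_0)(y)|
+C\mu^{-1}(\jb\cdot^{-n-1}*|g_0|)(y).
\]
We apply the local estimate to the first term and sum over $J$. The second term
contributes $O(\|g\|_2^2)$ because $W_c\lesssim1$. This proves \eqref{slab}.
\end{proof}

Next we show that the loss is governed by the angular width of the support alone.

\begin{lem}\label{sector}
Let $\la^{-1/2}\le\rho\le1$ and $M=\la\rho^2$. Let $f$ be supported in
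$\{\xi_1\sim1,\ |\xi'|\lesssim\rho\}$, and let
$Y=\{(x,t):|x|,|t|\lesssim\la\}$. Then
\begin{align}
\|\chi_YEf\|_{2,\infty}&\lesssim M^n\la^{\frac14}\|f\|_2,\label{sec-a}\\
\|\chi_YEf\|_{2,p}&\lesssim M^\eps\la^{\frac14+\frac1{2p}}\|f\|_2,
\qquad 2<p\le r_*,\quad\eps>0.\label{sec-b}
\end{align}
\end{lem}

\begin{proof}
Expand $f$ in a Fourier series in $\xi'$:
\[
f(\xi)=\rho^{-\frac{n-1}2}\eta(\xi'/\rho)\sum_{m\in c\ZZ^{n-1}}
h_m(\xi_1)e^{-im\cdot\xi'/\rho},\qquad\sum_m\|h_m\|_2^2\sim\|f\|_2^2,
\]
where $\eta\in C_c^\infty$ and $c>0$ are fixed. For $|t|\lesssim\la$, integrating
by parts $n$ times in $\xi'$ gives
\begin{equation}\label{tensor}
|Ef(x,t)|\lesssim M^n\rho^{\frac{n-1}2}\sum_m\jb{\rho x'-m}^{-n}|E_1h_m(x_1,t)|.
\end{equation}
Now \eqref{sec-a} follows from the Cauchy--Schwarz inequality in $m$, H\"older's
inequality in $x_1$ and \eqref{oned}.

For \eqref{sec-b}, let $h,\tilde h$ be $L^2$-normalized functions on
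$\{\xi_1\sim1\}$ whose supports are at distance $\gtrsim\kappa$. By \eqref{basic}
and \eqref{oned}, the norm
$\|\chi_{\{|x_1|\lesssim\la\}}E_1h\,E_1\tilde h\|_{1,p/2}$ is $O(\la)$ for $p=2$,
$O(\la^{3/4}(\la\kappa^2)^{-1/4})$ for $p=4$, and $O(\la^{1/2})$ for $p=\infty$.
For $2<p<\infty$ it is therefore $O(\la^{1/2+1/p}(\la\kappa^2)^{-\delta})$ with
some $\delta=\delta(p)\in(0,1)$. Write $f_I=\chi_I(\xi_1)f$. Using \eqref{tensor}
and integrating in $x'$, we obtain
\begin{equation}\label{farI}
\|\chi_YEf_I\,Ef_{I'}\|_{1,p/2}\lesssim
M^{2n}(\la\kappa^2)^{-\delta}\la^{\frac12+\frac1p}\|f_I\|_2\|f_{I'}\|_2
\end{equation}
for intervals with $\dist(I,I')\gtrsim\kappa$.

Let $\kappa_0\sim M^{n/\delta}\la^{-1/2}$ be dyadic, and note that
$\kappa_0\gtrsim\rho$. If $\kappa_0\ge1$, then $\la\lesssim M^{2n/\delta}$ and
Lemma~\ref{ball} with $\kappa=1$ gives \eqref{sec-b}. Otherwise use the Whitney
decomposition
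\[
(Ef)^2=\sum_{\kappa_0\le\kappa\lesssim1}\ \sum_{(I,I')}Ef_I\,Ef_{I'} .
\]
Here $I,I'$ are dyadic intervals of length $\kappa$, each interval occurs in
$O(1)$ pairs, and $\dist(I,I')\ge\kappa$ if $\kappa>\kappa_0$. By \eqref{farI} and
the Cauchy--Schwarz inequality, the terms with $\kappa>\kappa_0$ contribute
$O(\la^{1/2+1/p}\|f\|_2^2)$. For $\kappa=\kappa_0$ we apply Lemma~\ref{ball} to
each $f_I$. The loss is $(\la\kappa_0^2)^\eps\sim M^{2n\eps/\delta}$, which is
acceptable since $\eps$ is arbitrary.
\end{proof}

Let $\Omega_{ij}=\xi_i\partial_{\xi_j}-\xi_j\partial_{\xi_i}$. We denote by
$[f]_\la$ the sum of the norms $\|\mathcal Xf\|_2$, where $\mathcal X$ runs over
all products of at most $n$ of the vector fields $\la^{-1/2}\Omega_{ij}$,
including the empty product.

\begin{lem}\label{angular}
If $f$ is smooth and supported in $\{|\xi|\sim1\}$, then
\[
\|\chi_{\{|x|\sim\la,\,|t|\lesssim\la\}}Ef\|_{2,\infty}
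\lesssim\la^{\frac14}[f]_\la .
\]
\end{lem}

\begin{proof}
By a smooth partition of unity on the sphere, write $f=\sum_\omega f_\omega$. Here
$\omega$ runs over a $\la^{-1/2}$-separated set of unit vectors, $f_\omega$ is
supported within angle $O(\la^{-1/2})$ of $\omega$, and
$\sum[f_\omega]_\la^2\lesssim[f]_\la^2$. Let
$d_\omega(x)=\jb{\la^{-1/2}\dist(x,\RR\omega)}$. For $|x|\sim\la$ we have
$\sum_\omega d_\omega(x)^{-2n}\lesssim1$. By the Cauchy--Schwarz inequality it is
thus enough to show
\begin{equation}\label{wt}
\|d_\omega^n\chi_YEf_\omega\|_{2,\infty}\lesssim\la^{\frac14}[f_\omega]_\la .
\end{equation}
We may take $\omega=e_1$. For $j\ge2$, integration by parts gives
\[
\la^{-\frac12}x_jEf_\omega
=iE\big(\la^{-\frac12}\Omega_{1j}(f_\omega/\xi_1)\big)
+\frac{x_1}\la E\big(\la^{\frac12}\xi_jf_\omega/\xi_1\big).
\]
On $\supp f_\omega$ the functions $1/\xi_1$ and $\la^{1/2}\xi_j/\xi_1$ are bounded,
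and so are their derivatives of every order along $\la^{-1/2}\Omega_{1j}$. We use
the identity $n$ times and then apply \eqref{sec-a} with $M=1$. This proves
\eqref{wt}.
\end{proof}

\subsection{A bilinear estimate without loss}
Fix a small constant $c_0=c_0(n)>0$. For $\la^{-1/2}\le\rho\lesssim c_0$, a
\emph{$\rho$-sector} is a set
\[
\big\{\xi:\ \big||\xi|-1\big|\le c_0,\ \big|\xi/|\xi|-\omega\big|\lesssim\rho\big\},
\qquad\omega\in S^{n-1}.
\]
Two functions supported in the same $\rho$-sector are \emph{transversal} if the
angle between their supports is $\gtrsim\rho$. The implicit constants in these
definitions depend only on $n$, and not on $c_0$.

In this subsection we rotate so that $\omega=e_1$, and put
$Ay=(\rho^{-2}y_1,\rho^{-1}y')$. For $f$ supported in the sector let
\[
V_f(y)=\rho^{-\frac{n-1}2}\|Ef(Ay,\cdot)\|_{L^2(\RR)} .
\]
The substitution $\tau=|\xi|^2$, $\zeta=\xi'/\rho$ and Plancherel's theorem in $t$
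give
\begin{equation}\label{Vf}
V_f(y)^2=\int|\mathcal E_\tau g_\tau(y)|^2d\tau,\qquad
\int\|g_\tau\|_2^2\,d\tau\sim\|f\|_2^2 .
\end{equation}
Here $g_\tau(\zeta)$ is a constant multiple of $\rho^{(n-1)/2}f(\xi)/\xi_1$, which
is supported in $|\zeta|\lesssim1$, and
\[
\mathcal E_\tau g(y)=\int e^{i(y'\cdot\zeta-y_1h_\tau(\zeta))}g(\zeta)\,d\zeta,
\qquad h_\tau(\zeta)=\rho^{-2}\big(\sqrt\tau-\sqrt{\tau-\rho^2|\zeta|^2}\big).
\]
On the relevant ball, $h_\tau-|\zeta|^2/2$ is $O(c_0)$ in any fixed $C^N$ norm.

We recall the restriction estimates for the extension operator $\mathcal E$ of a
phase which is sufficiently close to $|\zeta|^2/2$ in $C^N$, $N$ large, on a fixed
ball. Uniformly in the phase,
\begin{equation}\label{tao}
\|\mathcal Eg\|_{L^{r_*}(\RR^n)}\lesssim\|g\|_2,\qquad
\|\mathcal Eg\,\mathcal E\tilde g\|_{L^{r_1/2}(\RR^n)}
\lesssim\|g\|_2\|\tilde g\|_2,
\end{equation}
where in the second inequality $\dist(\supp g,\supp\tilde g)\gtrsim1$ and
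$r_1>2(n+2)/n$. These are the Tomas--Stein theorem and Tao's theorem
\cite[Theorem 1.1 and Section 9]{T03}. For $n\ge3$ we fix such an $r_1$ with
$r_1<r_*$. For $n=2$ we take $r_1=4$, for which the bilinear estimate follows from
Plancherel's theorem.

Fix $\psi\in\mathcal S(\RR^n)$ with $|\psi|\ge1$ on $\BB(0,1)$ and
$\supp\widehat\psi\subset\BB(0,1)$. For $L\ge1$ set
\[
\psi_{z,L}(y)=\psi\Big(\frac{y-z}L\Big),\qquad
e(f;z,L)=L^{-\frac12}\|\psi_{z,L}V_f\|_2 .
\]

\begin{lem}\label{local}
Let $f,f_1,f_2$ be supported in the sector.

\textup{(a)} If $\{z_k\}$ is a $K^2L^{2n+2}$-separated set of at most $K$ points,
then $\sum_ke(f;z_k,L)^2\lesssim\|f\|_2^2$.

\textup{(b)} There are $L_0\ge2$ and $r_0\in(2,r_*)$ with $r_0\le4$, depending only
on $n$, with the following property. If $f_1,f_2$ are transversal, $L\ge L_0$, and
$Z\subset\BB(z,L)$ is $1$-separated, then
\[
\|V_{f_1}V_{f_2}\|_{\ell^{r_0/2}(Z)}\lesssim e(f_1;z,L)\,e(f_2;z,L).
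\]
\end{lem}

\begin{proof}
(a) By \eqref{Vf} we may fix $\tau$. Let
$S_kg=\psi_{z_k,L}\mathcal E_\tau(\eta g)$, where $\eta$ is a fixed smooth cutoff
equal to $1$ on the supports of the $g_\tau$. Plancherel's theorem in $y'$ gives
$\|S_kS_k^*\|\lesssim L$. For $k\ne l$, stationary phase bounds the kernel of
$S_kS_l^*$ by $C|\psi_{z_k,L}(y)\psi_{z_l,L}(\tilde y)|\jb{y-\tilde y}^{-1/2}$.
Since $\jb{z_k-z_l}\le\jb{y-z_k}\jb{y-\tilde y}\jb{\tilde y-z_l}$, its
Hilbert--Schmidt norm is $O(L^{n+1}|z_k-z_l|^{-1/2})=O(1/K)$. By Schur's test,
$\sum_k\|S_kg\|_2^2\lesssim L\|g\|_2^2$, and (a) follows.

(b) Let $g_{i,\tau}$ correspond to $f_i$ as in \eqref{Vf}, and put
\[
u_{i,\tau}=\psi_{z,L}\mathcal E_\tau g_{i,\tau},\qquad
a_i(\tau)=L^{-\frac12}\|u_{i,\tau}\|_2,\qquad
v_i(y)=\|u_{i,\tau}(y)\|_{L^2_\tau}.
\]
Then $V_{f_i}\le v_i$ on $Z$. We normalize $\|a_i\|_2=e(f_i;z,L)=1$. We claim that
\begin{equation}\label{scalar}
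\|u_{i,\tau}\|_{\ell^{r_*}(Z)}\lesssim a_i(\tau),\qquad
\|u_{1,\tau}u_{2,\tau'}\|_{\ell^{r_1/2}(Z)}\lesssim a_1(\tau)a_2(\tau').
\end{equation}
The Fourier transform of $u_{i,\tau}$ is supported within $O(1/L)$ of the graph of
$-h_\tau$ over $\supp g_{i,\tau}$. Slicing this neighborhood, we write
\[
u_{i,\tau}=\int_{|s|\lesssim1/L}e^{isy_1}\mathcal E_\tau g^s_{i,\tau}\,ds,\qquad
\int\|g^s_{i,\tau}\|_2\,ds\lesssim a_i(\tau).
\]
If $c_0$ is small and $L_0$ is large, the supports of $g^s_{1,\tau}$ and
$g^{s'}_{2,\tau'}$ are at distance $\gtrsim1$. With a smooth cutoff we can then
glue $h_\tau$ and $h_{\tau'}$ into one phase, still $O(c_0)$-close to
$|\zeta|^2/2$, which equals $h_\tau$ on the first support and $h_{\tau'}$ on the
second. So \eqref{tao} gives \eqref{scalar} with Lebesgue norms on the left. These
dominate the discrete norms, because the functions have Fourier support in a fixed
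ball. This proves the claim.

If $n=2$, we square the second inequality in \eqref{scalar} and integrate in
$\tau,\tau'$. This gives (b) with $r_0=4<r_*$.

If $n\ge3$, then $r_1<r_*\le4$, and we cannot integrate in $\tau,\tau'$ by
Minkowski's inequality. We truncate instead. All norms below are taken on $Z$. By
\eqref{scalar}, $\|v_i\|_{r_*}\lesssim1$. For $\Lambda>0$, let $v_i^\flat$ and
$v_i^\sharp$ be the $L^2_\tau$ norms of the parts of $u_{i,\tau}$ where
$|u_{i,\tau}|\le\Lambda a_i(\tau)$ and $|u_{i,\tau}|>\Lambda a_i(\tau)$,
respectively. By \eqref{scalar} and Fubini's theorem,
\[
\|v_1^\flat v_2^\flat\|_2^2\lesssim\Lambda^{4-r_1},\qquad
\|v_i^\sharp\|_2^2\lesssim\Lambda^{2-r_*}.
\]
We have $v_1v_2\le v_1^\flat v_2^\flat+v_1^\sharp v_2+v_1v_2^\sharp$. Let
$1/s=1/2+1/r_*$, $0<\alpha\le1$ and $\Lambda=\alpha^{1-\delta}$. The inequalities
of Chebyshev and H\"older give
\begin{align*}
\#\{v_1v_2>\alpha^2\}
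&\lesssim\alpha^{-4}\Lambda^{4-r_1}+\big(\alpha^{-2}\Lambda^{1-r_*/2}\big)^s\\
&=\alpha^{-r_1-\delta(4-r_1)}+\alpha^{-r_*+\delta s(r_*/2-1)} .
\end{align*}
For small $\delta>0$ this is $O(\alpha^{-r_2})$ with some $r_2\in(r_1,r_*)$. Since
$v_1v_2\lesssim1$ on $Z$, (b) holds with any $r_0\in(r_2,r_*)$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{bil}
Let $b_1,b_2$ be supported in one $\rho$-sector and satisfy
$|\partial^\alpha b_i|\lesssim\la^{|\alpha|/2}$ for all $\alpha$. Assume that they
are transversal, or that $\rho\lesssim\la^{-1/2}$. Let $F_1,F_2$ be supported in
$\{5\la\le|x|\lesssim\la,\ |t|\lesssim\la\}$. If $2<p\le r_*$ and
$\max(r_0,p)<r<\infty$, then
\[
\Big\|\prod_{i=1}^2\|E(b_iE^*F_i)\|_{L^2_t}\Big\|_{L^{r/2}(|x|\le2\la)}
\lesssim\rho^{n-1-\frac{2(n+1)}r}\la^{\frac12+\frac1p}
\prod_{i=1}^2\|F_i\|_{2,p'} .
\]
\end{prop}

\begin{proof}
Put $M=\la\rho^2$, $f_i=b_iE^*F_i$, $W=(V_{f_1}V_{f_2})^{1/2}$ and
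$\mathcal D=\{y:|Ay|\le2\la\}$. Normalize
$\la^{\frac14+\frac1{2p}}\|F_i\|_{2,p'}=1$. As $\det A=\rho^{-n-1}$, we have to
show that $\|W\|_{L^r(\mathcal D)}\lesssim1$. The dual of \eqref{sec-b} gives
\begin{equation}\label{fi}
\|f_i\|_2\lesssim M^\eps .
\end{equation}
If $M\lesssim1$, then $|y_1|\lesssim1$ on $\mathcal D$. By \eqref{Vf} and
\eqref{fi}, $V_{f_i}$ is then bounded in $L^2(\mathcal D)$ and in $L^\infty$, and
we are done. So we may assume that $b_1,b_2$ are transversal.

\smallskip
\noindent\textit{Step 1: sparse families.}
Let $1\le L\le M^{1/2}$, and let $\{z_k\}\subset\mathcal D$ be as in
Lemma~\ref{local}(a). We claim that
\begin{equation}\label{sparse}
\big\|e(f_i;z_k,L)\big\|_{\ell^p_k}\lesssim\la^{\frac14+\frac1{2p}}\|F_i\|_{2,p'}.
\end{equation}
We have $e(f_i;z,L)=(L\rho^{-2})^{-1/2}\|\Psi Ef_i\|_{2,2}$, where
$\Psi(x)=\psi_{z,L}(A^{-1}x)$. Thus \eqref{sparse} is a bound for a linear map into
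$\ell^p(L^2_{x,t})$, and by interpolation it suffices to prove it for $p=2$ and
$p=\infty$. The case $p=2$ follows from Lemma~\ref{local}(a), since
$\|f_i\|_2\lesssim\|F_i\|_{L^1_tL^2_x}\lesssim\la^{1/2}\|F_i\|_{2,2}$.

For $p=\infty$ we consider a single point $z\in\mathcal D$. After a translation in
$x$ we have $z=0$, and $F_i$ is still supported where $|x|\sim\la$. By duality and
Lemma~\ref{angular}, it is enough to show that
\begin{equation}\label{reg}
\big[\,\overline{b_i}\,E^*(\overline\Psi G)\big]_\la
\lesssim(L\rho^{-2})^{\frac12}\|G\|_{2,2},\qquad G\in C_c^\infty(\RR^{n+1}).
\end{equation}
Consider functions of the form
\begin{equation}\label{form}
a(\xi)\,E^*\big(\eta(L^{-1}A^{-1}x)G\big)(\xi),
\end{equation}
where $a$ is supported in the sector,
$|\partial^\alpha a|\lesssim\la^{|\alpha|/2}$, and $\eta$ lies in a bounded subset
of $\mathcal S(\RR^n)$. By the dual of the second bound in \eqref{basic} and the
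Cauchy--Schwarz inequality in $x_1$, the $L^2$ norm of \eqref{form} is
$O((L\rho^{-2})^{1/2}\|G\|_{2,2})$. Moreover,
\[
\Omega_{jk}E^*H=-i\xi_jE^*(x_kH)+i\xi_kE^*(x_jH).
\]
Write $x=LAw$ and let $j\ne k$. Then $\xi_jx_k=L\rho^{-1}\xi_jw_k$ if $k\ge2$, and
$\xi_jx_1=L\rho^{-1}(\xi_j/\rho)w_1$. Since $L\rho^{-1}\le\la^{1/2}$, the operator
$\la^{-1/2}\Omega_{jk}$ maps \eqref{form} to a sum of three functions of the same
form. This proves \eqref{reg}, and hence \eqref{sparse}.

\smallskip
\noindent\textit{Step 2: counting.}
Let $s=\max(r_0,p)$ and fix a large integer $N$. Let $Z\subset\mathcal D$ be a
$1$-separated set of $K$ points on which $W\ge\alpha$. We claim that
\begin{equation}\label{count}
\alpha^sK\lesssim K^{1/N}.
\end{equation}
Note that Lemma~\ref{local}(b) remains true with $s$ in place of $r_0$. Starting
from $L_0$, define $L_{j+1}=K^2L_j^{2n+2}$.

Suppose first that $L_N>M^{1/2}$, so that $M\lesssim K^{C(N)}$. We apply
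Lemma~\ref{local}(b) to one ball containing $Z$, then part (a) with a single point,
and then \eqref{fi}. This gives $\alpha^sK\lesssim M^{s\eps}$, and \eqref{count}
follows on taking $\eps$ small in terms of $N$.

Suppose now that $L_N\le M^{1/2}$. For $z\in Z$ the numbers
$m_j(z)=\#(Z\cap\BB(z,L_j))$ lie between $1$ and $K$. Hence
$m_{j+1}(z)\le K^{1/N}m_j(z)$ for some $j<N$. The same $j$ works for all $z$ in a
subset $Z'$ with at least $K/N$ points. Let $\{z_k\}$ be a maximal
$L_{j+1}$-separated subset of $Z'$. Then
\[
K/N\le\sum_km_{j+1}(z_k)\le K^{1/N}\sum_km_j(z_k).
\]
On the other hand, Lemma~\ref{local}(b), \eqref{sparse} and $s\ge p$ give
\[
\alpha^s\sum_km_j(z_k)\lesssim
\sum_k\big(e(f_1;z_k,L_j)\,e(f_2;z_k,L_j)\big)^{s/2}\lesssim1 .
\]
This proves \eqref{count}.

By \eqref{count}, the $K$-th largest value of $W$ on any $1$-separated subset of
$\mathcal D$ is $O(K^{-(1-1/N)/s})$. Choose $N$ with $r(1-1/N)>s$. Then $W$ is
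bounded in $\ell^r$ on all such sets. Hence
$\sum_c\sup_{c\cap\mathcal D}W^r\lesssim1$, where $c$ runs over the lattice unit
cubes meeting $\mathcal D$. This completes the proof.
\end{proof}

\subsection{Frequency localized estimates}
Let $b\in C_c^\infty(\BB(e_1,c_0))$ and $C_0>10$. Define
\[
\mathcal I_\la=\{|x|,|t|\le\la\},\qquad
\mathcal O_\la=\{10\la\le|x|\le C_0\la,\ 10\la\le|t|\le C_0\la\},
\]
and
\[
U_\la F=\chi_{\mathcal I_\la}E\big(bE^*(\chi_{\mathcal O_\la}F)\big).
\]

We will use Bourgain's summation lemma (\cite{Bo}; see also \cite[Section 2]{LS})
in the following form. Let $1\le s_1<s<s_2<\infty$ and $\gamma>0$. If functions
$H_\rho$, indexed by dyadic $\rho$, satisfy
$\|H_\rho\|_{s_i}\le A_0\rho^{\gamma(1/s-1/s_i)}$ for $i=1,2$, then
$\|\sum_\rho H_\rho\|_{L^{s,\infty}}\lesssim A_0$.

\begin{prop}\label{weak}
Suppose that
\begin{equation}\label{pr}
r_0<r<r_*,\qquad 2<p<r,\qquad \frac1p+\frac1r>\frac12,
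\end{equation}
and set $q=2r_*/r$, $\tq=pr_*/r$. Then
\[
\|U_\la F\|_{L^{r_*,\infty}_xL^q_t}
\lesssim\la^{\frac12(\frac1q+\frac1{\tq})}\|F\|_{2,\tq'} .
\]
\end{prop}

\begin{proof}
We may assume that $\la$ is large. Let $\rho_0\in[\la^{-1/2},2\la^{-1/2})$ be
dyadic, and choose $\eta\in C_c^\infty((-1,1)^{n-1})$ whose integer translates sum
to $1$. For a half-open dyadic cube $\theta\subset\RR^{n-1}$ of side
$\rho\ge4\rho_0$, put
\[
b_\theta(\xi)=b(\xi)\sum_{m\in\ZZ^{n-1}:\ \rho_0m\in\theta}
\eta\Big(\frac{\xi'}{\rho_0\xi_1}-m\Big),\qquad S_\theta F=E(b_\theta E^*F).
\]
We discard the cubes with $b_\theta=0$. Call two cubes of equal size adjacent if
their closures meet. For cubes of side $\rho$, write $\theta\approx\theta'$ if
their parents are adjacent and, when $\rho>4\rho_0$, they themselves are not. The
products $\theta\times\theta'$ with $\theta\approx\theta'$ partition
$\RR^{n-1}\times\RR^{n-1}$. For each remaining pair we have $\rho\lesssim c_0$, and
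$b_\theta,b_{\theta'}$ satisfy the hypotheses of Proposition~\ref{bil}.

For $F_1,F_2$ supported in $\mathcal O_\la$ and $|x|,|t|,|t'|\le\la$, define
\[
\mathcal B_\rho(F_1,F_2)(x,t,t')
=\sum_{\theta\approx\theta'\text{ of side }\rho}
S_\theta F_1(x,t)\,S_{\theta'}F_2(x,t'),
\]
and extend this function by zero. If $F$ is supported in $\mathcal O_\la$, then
$\sum_\rho\mathcal B_\rho(F,F)=U_\la F(x,t)\,U_\la F(x,t')$, so
\begin{equation}\label{square}
\|U_\la F(x,\cdot)\|_{L^q_t}^2
\le\sum_\rho\|\mathcal B_\rho(F,F)(x,\cdot,\cdot)\|_{L^q_{t,t'}} .
\end{equation}
We shall prove that, under \eqref{pr},
\begin{align}
\|\mathcal B_\rho(F_1,F_2)\|_{L^{r/2}_xL^2_{t,t'}}
&\lesssim\rho^{n-1-\frac{2(n+1)}r}\la^{\frac12+\frac1p}
\|F_1\|_{2,p'}\|F_2\|_{2,p'},\label{B1}\\
\|\mathcal B_\rho(F_1,F_2)\|_{L^\infty}
&\lesssim\rho^{n-1}\|F_1\|_{2,1}\|F_2\|_{2,1}.\label{B2}
\end{align}

\noindent\textit{Proof of \eqref{B1}.}
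Let $c_\theta$ be the center of $\theta$. Let $\Pi_\theta$ be the spatial multiplier
with symbol $\eta_1(\xi_1)\eta_2((\xi'/\xi_1-c_\theta)/\rho)$, where
$\eta_1\in C_c^\infty(0,\infty)$ and $\eta_2\in C_c^\infty(\RR^{n-1})$ are fixed. We
choose them so that the symbol equals $1$ on $\supp b_\theta$, and on
$\supp b_\theta+\supp b_{\theta'}$ for all $\theta'\approx\theta$. These symbols
have bounded overlap. Their kernels are bounded in $L^1$, and have $L^1$ norm
$O(\la^{-N})$ on $\{|x|\ge\la\}$ for every $N$. Interpolating Plancherel's theorem
with the $L^1$ bound for the kernels, we get
\begin{align}
\Big(\sum_\theta\|\Pi_\theta F\|_{2,p'}^p\Big)^{\frac1p}
&\lesssim\|F\|_{2,p'},\label{O1}\\
\Big\|\sum_\theta\Pi_\theta H_\theta\Big\|_{L^{r/2}_xL^2_{t,t'}}
&\lesssim\Big(\sum_\theta\|H_\theta\|_{L^{r/2}_xL^2_{t,t'}}^{p/2}\Big)^{\frac2p}.
\label{O2}
\end{align}
In \eqref{O2} we used $p/2\le\min(r/2,(r/2)')$, which follows from \eqref{pr}.

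Put $F_{i,\theta}=\chi_{\{5\la\le|x|\le2C_0\la\}}\Pi_\theta F_i$. Since
$S_\theta=S_\theta\Pi_\theta$, the decay of the kernels shows that for
$|x|,|t|,|t'|\le\la$,
\[
\mathcal B_\rho(F_1,F_2)=\sum_\theta\Pi_\theta H_\theta
+O(\la^{-N}\|F_1\|_{L^1}\|F_2\|_{L^1}),
\]
where
\[
H_\theta=\chi_{\{|x|\le2\la\}}\sum_{\theta'\approx\theta}
S_\theta F_{1,\theta}(x,t)\,S_{\theta'}F_{2,\theta'}(x,t').
\]
The error term is negligible. For the main term we apply \eqref{O2},
Proposition~\ref{bil}, the Cauchy--Schwarz inequality and \eqref{O1}, in this
order. This gives \eqref{B1}.

\smallskip
\noindent\textit{Proof of \eqref{B2}.}
Split $b_\theta$ into bump functions of diameter $O(\la^{-1/2})$ with
$\la^{-1/2}$-separated centers $\xi^j$. For $|x|\sim|t|\sim\la$, integration by
parts gives
\[
|Eb_\theta(x,t)|\lesssim\la^{-\frac n2}\sum_j\jb{\la^{-\frac12}(x-2t\xi^j)}^{-N}
\lesssim\la^{-\frac n2}k_\theta(x),
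\]
where
$k_\theta(x)=\chi_{\{|x|\sim\la\}}\jb{(\la\rho)^{-1}\dist(x,\RR(1,c_\theta))}^{-n}$.
We have $\int k_\theta\lesssim\la^n\rho^{n-1}$ and $\sum_\theta k_\theta\lesssim1$.
By the Cauchy--Schwarz inequality, for $(x,t)\in\mathcal I_\la$,
\[
\sum_\theta|S_\theta F_i(x,t)|^2\lesssim
\rho^{n-1}\sum_\theta\int k_\theta(x-y)\|F_i(y,\cdot)\|_{L^1_t}^2\,dy
\lesssim\rho^{n-1}\|F_i\|_{2,1}^2 .
\]
This implies \eqref{B2}.

\smallskip
The conditions \eqref{pr} are open, so \eqref{B1} also holds with the same $p$ and
any exponent near $r$. We interpolate these estimates with \eqref{B2}, always
giving \eqref{B1} the same weight $r/r_*$. For all $s$ near $r_*/2$ we obtain
\[
\|\mathcal B_\rho(F,F)\|_{L^s_xL^q_{t,t'}}\lesssim
\rho^{(n+1)(\frac2{r_*}-\frac1s)}\la^{\frac1q+\frac1{\tq}}\|F\|_{2,\tq'}^2 .
\]
The proposition now follows from \eqref{square} and Bourgain's lemma.
\end{proof}

From now on $n\ge1$. Put
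\[
\sigma=n\Big(\frac1{\tr}-\frac12\Big)+\frac12\Big(\frac1q+\frac1{\tq}\Big).
\]
Let $\Sigma$ be the set of all $(1/\tr,1/q,1/\tq)\in[0,\frac12]^3$ such that, for
every choice of $b$ and $C_0$,
\begin{equation}\label{W}
\|\chi_Y(x)U_\la F\|_{1,q}\lesssim
|Y|^{1-\frac{n-1}{(n+1)\tr}}\,\la^\sigma\|F\|_{\tr',\tq'}
\end{equation}
uniformly in $\la\ge1$ and in sets $Y\subset\RR^n$ of finite measure. This is the
weak type estimate with spatial exponent $r=\frac{n+1}{n-1}\tr$. Interpolation for
fixed $Y$ shows that $\Sigma$ is convex.

\begin{lem}\label{Sigma}
If $0<a<\frac12$ and $\frac{2n}{n+1}a\le s<1$, then there is an interior point
$(a,1/q,1/\tq)$ of $\Sigma$ with $1/q+1/\tq=s$.
\end{lem}

\begin{proof}
We exhibit four points of $\Sigma$. The dispersive estimate gives $(0,0,0)$. The
Fourier transform of $Eb(x,\cdot)$ in $t$ is $O(|x|^{-(n-1)/2})$, by stationary
phase on spheres. So Plancherel's theorem gives $(0,\frac12,\frac12)$. The third
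bound in \eqref{basic}, composed with the dual of the first, gives
$(\frac12,\frac12,\frac12)$. The last two points correspond to
\cite[Proposition 2.1]{LS}.

The fourth point is $(\frac12,1/q_0,1/\tq_0)$, where
\begin{equation}\label{fourth}
q_0<\tq_0,\qquad s_0:=\frac1{q_0}+\frac1{\tq_0}<\frac n{n+1}.
\end{equation}
For $n\ge2$ it is provided by Proposition~\ref{weak}. Take $p<r_0$ close to $r_0$,
and then $r>r_0$ sufficiently close to $r_0$. Since $r_0\le4$, \eqref{pr} holds.
Moreover $s_0=\frac r{r_*}(\frac12+\frac1p)$ is as close as we like to
\[
\frac{r_0}{2r_*}+\frac1{r_*}<\frac12+\frac1{r_*}=\frac n{n+1}.
\]
For $n=1$, \eqref{basic} and \eqref{oned} give
$\|U_\la F\|_{\infty,2}\lesssim\la^{1/4}\|F\|_{2,1}$, while the dispersive estimate
gives $\|U_\la F\|_{\infty,\infty}\lesssim\|F\|_{2,1}$. So we may take
$(q_0,\tq_0)=(4,\infty)$.

The first three points span the plane $1/q=1/\tq$, and the fourth is not on it.
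Hence the four points are the vertices of a nondegenerate tetrahedron. The linear
map $(a,v,\tilde v)\mapsto(a,v+\tilde v)$ sends its interior onto the interior of
its image, which is $\{0<a<\frac12,\ 2s_0a<s<1\}$. The lemma follows from
\eqref{fourth}.
\end{proof}

For $\phi\in C_c^\infty(0,\infty)$ and $\beta\in C_c^\infty(\RR^n\setminus\{0\})$,
define
\[
T_\la F=\int\phi\Big(\frac{t-s}\la\Big)\schrd\beta(D)F(s)\,ds .
\]

\begin{prop}\label{Tla}
If $(1/\tr,1/q,1/\tq)$ is an interior point of $\Sigma$ and
$\frac1r\le\frac{n-1}{(n+1)\tr}$, then
$\|T_\la F\|_{r,q}\lesssim\la^\sigma\|F\|_{\tr',\tq'}$ for $\la\ge1$.
\end{prop}

\begin{proof}
By Bernstein's inequality we may assume $\frac1r=\frac{n-1}{(n+1)\tr}$. We first
note that
\begin{equation}\label{Ustrong}
\|U_\la F\|_{r,q}\lesssim\la^\sigma\|F\|_{\tr',\tq'} .
\end{equation}
For $n=1$ this is \eqref{W}. For $n\ge2$ we keep $q,\tq$ fixed, use \eqref{W} for
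two nearby values of $\tr$, and apply the Marcinkiewicz theorem in $x$ for
Banach-valued functions.

By a finite decomposition of $\beta$, orthogonal transformations and fixed
parabolic dilations, we may assume $\beta=b$. By Young's inequality we may also
assume that $\la$ is large. The kernel of $T_\la$ is
$(2\pi)^{-n}\phi(t/\la)Eb(x,t)$. It is $O((\la+|x|)^{-N})$ unless $|x|\sim\la$. Up
to a negligible error, we may therefore replace it by $\Phi(x/\la,t/\la)Eb(x,t)$
with $\Phi\in C_c^\infty(\{x\ne0,\ t\ne0\})$.

Tile $\RR^{n+1}$ by cubes $J$ of side $c\la$, and consider the operators
$\chi_{J'}T_\la\chi_J$. Each cube occurs in $O(1)$ pairs for which this operator is
nonzero. If $c$ is small and $C_0$ is large, a translation moves any such pair to
$J'\subset\mathcal I_{nc\la}$, $J\subset\mathcal O_{nc\la}$. By Fourier inversion,
the factor $\Phi$ is an integrable superposition of modulations, which preserve the
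norms. So \eqref{Ustrong} gives
\[
|\langle T_\la F,G\rangle|\lesssim
\la^\sigma\sum_{(J,J')}\|\chi_JF\|_{\tr',\tq'}\|\chi_{J'}G\|_{r',q'}
\lesssim\la^\sigma\|F\|_{\tr',\tq'}\|G\|_{r',q'} .
\]
In the last step we used that $\sum_J\|\chi_JF\|_{a_1,a_2}^2\le\|F\|_{a_1,a_2}^2$
for $a_1,a_2\le2$, by Minkowski's inequality.
\end{proof}

\section{Sufficiency part: Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

We first sum the estimates of Proposition~\ref{Tla} over all time scales and all
frequencies.

\begin{prop}\label{global}
Let $(1/\tr,1/q,1/\tq)$ be an interior point of $\Sigma$. Suppose that
\eqref{scale} holds and that
\begin{equation}\label{rcond}
\frac3{\tr}-1\le\frac1r\le\frac{n-1}{(n+1)\tr}.
\end{equation}
Then \eqref{ret} holds.
\end{prop}

\begin{proof}
Note that $2<q,\tq<\infty$. Choose $\phi\in C_c^\infty(1/2,2)$ with
$\sum_j\phi(2^{-j}t)=1$ for $t>0$, and $\beta$ equal to $1$ on
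$\{1/2\le|\xi|\le2\}$.

\smallskip
\noindent\textit{Summation over time scales.}
We show that
\begin{equation}\label{sumj}
\sum_{j\ge0}|\langle T_{2^j}F,G\rangle|\lesssim\|F\|_{\tr',\tq'}\|G\|_{r',q'} .
\end{equation}
By \eqref{scale} and \eqref{rcond},
$\sigma=\frac n4(\frac3{\tr}-\frac1r-1)\le0$. If $\sigma<0$, then \eqref{sumj} is
immediate from Proposition~\ref{Tla}. So let $\sigma=0$.

Put $d(x)=\|F(x,\cdot)\|_{\tq'}$. For $k\in\ZZ$ let $F_k$ be the part of $F$ on the
set where $2^{-k}\le(|F|/d)^{\tq'}<2^{1-k}$, and let $m_k(x)$ be the measure of the
section of this set at $x$. Then $\sum_k2^{-k}m_k\le1$. With
$d_k=(2^{-k}m_k)^{1/2}d$ we have, for $1\le a\le2$,
\[
\|F_k(x,\cdot)\|_a\lesssim 2^{-k/\tq'}m_k(x)^{1/a}d(x)
\le2^{k(\frac1a-\frac1{\tq'})}d_k(x).
\]
Since $\sum d_k^2\le d^2$ and $\tr'\le2$, the numbers $\alpha_k=\|d_k\|_{\tr'}$
satisfy $\sum\alpha_k^2\le\|F\|_{\tr',\tq'}^2$. In the same way we write
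$G=\sum_lG_l$, with numbers $\gamma_l$ such that
$\sum\gamma_l^2\le\|G\|_{r',q'}^2$.

Proposition~\ref{Tla} still applies when $1/\tq$ and $1/q$ are replaced by
$1/\tq+\eps_1$ and $1/q+\eps_2$, where $|\eps_1|=|\eps_2|=\eps$ is small. It gives
\[
|\langle T_{2^j}F_k,G_l\rangle|\lesssim
2^{\eps_1(j/2-k)+\eps_2(j/2-l)}\alpha_k\gamma_l .
\]
With the best choice of signs, the right side is
$2^{-\eps|k-j/2|-\eps|l-j/2|}\alpha_k\gamma_l$. Its sum over $j$ is
$O(2^{-\eps|k-l|/2}\alpha_k\gamma_l)$, and \eqref{sumj} follows from Schur's test.

\smallskip
\noindent\textit{Time frequency one.}
Choose $\varphi\in C_c^\infty(\{1/2<|\tau|<2\})$ with
$\sum_j\varphi(2^{-j}\tau)^2=1$ for $\tau\ne0$, and let
$\mathcal P_j=\varphi(2^{-j}D_t)$. The kernel of $T\beta(D)-\sum_{j\ge0}T_{2^j}$ is
$O(\jb x^{-N}\chi_{[0,1]}(t))$. By \eqref{sumj} and Young's inequality,
$T\beta(D)$ satisfies \eqref{ret}.

The symbol of $T(1-\beta(D))\mathcal P_0$ is
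$-i\varphi(\tau)(1-\beta(\xi))/(\tau+|\xi|^2)$. It is smooth, compactly supported
in $\tau$, and of order $-2$ in $\xi$. Hence the kernel is $O(\jb t^{-2}k(x))$,
where $k$ decays rapidly at infinity and has the singularity $|x|^{2-n}$ at the
origin (a logarithm if $n=2$, and none if $n=1$). By \eqref{scale},
$0<1/\tr'-1/r<2/n$, so Young's inequality applies again. We conclude that
\begin{equation}\label{Pj}
\|T\mathcal P_jF\|_{r,q}\lesssim\|F\|_{\tr',\tq'}
\end{equation}
for $j=0$. By \eqref{scale} and rescaling, this holds uniformly in $j\in\ZZ$.

\smallskip
\noindent\textit{Summation over frequencies.}
The function $TF(t)$ is bounded in $L^2$ and tends to $0$ weakly as
$|t|\to\infty$. Hence $TF=\sum_j\mathcal P_j^2TF$ in the sense of distributions. We
apply the Littlewood--Paley inequality in $t$ for each fixed $x$. Since
$\tr',\tq'\le2\le q,r$, Minkowski's inequality and \eqref{Pj} give
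\[
\|TF\|_{r,q}^2\lesssim\sum_j\|T\mathcal P_j^2F\|_{r,q}^2
\lesssim\sum_j\|\mathcal P_jF\|_{\tr',\tq'}^2\lesssim\|F\|_{\tr',\tq'}^2 .
\qedhere
\]
\end{proof}

\subsubsection*{\textbf{Proof of sufficiency in Theorems \ref{thm1} and \ref{thm2}}}
We slice $\mathcal N(n)$ along the lines $1/r+1/\tr=m$. Suppose first that
\[
\max\Big(0,\frac{n-2}n\Big)<m\le\frac n{n+2}.
\]
By \eqref{nec}, the slice is the segment joining the point given by
\[
\frac1{\tr}=a:=\min\Big(m,\frac{1+m}4\Big),\qquad
\frac1r=m-a=\max(0,3a-1)
\]
to its dual point. By duality and interpolation it suffices to treat this endpoint.
We have $0<a\le\frac{n+1}{2(n+2)}$, which implies $3a-1\le\frac{n-1}{n+1}a$. Thus
\eqref{rcond} holds. The number $s=\frac n2(1-m)$ satisfies
\[
\frac{2n}{n+1}\,a\le\frac n{n+2}\le s<1 .
\]
So Lemma~\ref{Sigma} provides $q,\tq\in(2,\infty)$ such that $(1/\tr,1/q,1/\tq)$ is
an interior point of $\Sigma$ and \eqref{scale} holds. Proposition~\ref{global}
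now gives \eqref{ret}.

Two cases remain, and both are classical. The first is the open segment $(R,R')$
for $n\ge3$, which is also covered by \cite{LS}. On this segment Kenig, Ruiz and
Sogge \cite{KRS} proved that $(\Delta+z)^{-1}$ is bounded from $L^{\tr'}$ to $L^r$,
uniformly in $z\in\mathbb C\setminus\RR$. Insert the factor $e^{-\eps(t-s)}$ in
$T$, use Plancherel's theorem in $t$ and Minkowski's inequality, and let
$\eps\to0$. This gives \eqref{ret} with $q=\tq=2$.

The second is the point $(1,0)$ for $n=1$. There the dispersive estimate and the
Hardy--Littlewood--Sobolev inequality give
\[
\|TF\|_{\infty,4}\le\|TF\|_{L^4_tL^\infty_x}
\lesssim\|F\|_{L^{4/3}_tL^1_x}\le\|F\|_{1,4/3}.
\]
This completes the proof. \qed

\begin{rem}\label{remB}
For $n\ge3$ the last condition in \eqref{pr} is automatic. Proposition~\ref{weak}
then shows that $\Sigma$ contains $(\frac12,v,\tilde v)$ whenever
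$\frac{r_0}{2r_*}<v<\frac12$ and $\frac1{r_*}<\tilde v<v$. Since $\Sigma$ is convex
and contains the origin,
$\frac{n+1}{n+2}(\frac12,\frac12-\eps,\frac1{r_*}+\eps)$ is an interior point for
all small $\eps>0$. By Proposition~\ref{global}, this gives the time exponents at
$B$ stated after Theorem~\ref{thm1}.
\end{rem}

\section{Necessary conditions}\label{sec4}

The conditions \eqref{scale} and \eqref{LSnec} of Lee and Seo imply \eqref{nec}. It
remains to exclude $R,R'$ when $n\ge3$, and $(1,0)$ when $n=2$. The failure at
$R,R'$ is stated in \cite{LS}. We give a direct argument which covers all three
points and all time exponents.

\subsubsection*{Failure at the excluded points}
At these points \eqref{scale} forces $\tq'=q$. Suppose that \eqref{ret} holds. Let
$f,g\in\mathcal S(\RR^n)$ and $h(t)=\chi_{\{t>0\}}e^{-it-\eps t}$ with $\eps>0$.
Then $\|h\|_q\|h\|_{q'}\le1/\eps$, and
\[
\langle T(f\otimes h),g\otimes h\rangle
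=\frac1{2\eps}\int_0^\infty e^{it-\eps t}\langle e^{it\Delta}f,g\rangle\,dt
=\frac i{2\eps}\big\langle(\Delta+1+i\eps)^{-1}f,g\big\rangle .
\]
Hence $(\Delta+1+i\eps)^{-1}$ is bounded from $L^{\tr'}$ to $L^r$ uniformly in
$\eps$. By conjugation, so is $(\Delta+1-i\eps)^{-1}$.

For $n=2$ and $(\tr',r)=(1,\infty)$ this is impossible, since the kernel of the
resolvent has a logarithmic singularity.

For $n\ge3$, subtract the two resolvents and let $\eps\to0$. It follows that
convolution with $\widehat{d\omega}$ maps $L^{\tr'}$ to $L^r$, where $d\omega$ is
the surface measure on $S^{n-1}$. Testing on a Schwartz function whose Fourier
transform is $1$ on the sphere, we get $\widehat{d\omega}\in L^r$. This requires
$r>\frac{2n}{n-1}$, whereas $r=\frac{2n}{n-1}$ at $R'$. So \eqref{ret} fails at
$R'$, and by duality at $R$. This completes the proofs of Theorems~\ref{thm1}
and~\ref{thm2}. \qed

\end{document}
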